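\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GE}{\Gamma_E}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Archimedean zeta integrals on $G\times\GL_m$]
{Archimedean zeta integrals on $G\times\GL_m$ for classical groups of arbitrary rank and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

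\begin{abstract}
We evaluate the Rankin-Selberg integrals on $G\times\GL_m$ with spherical data, for every $m$ and every orthogonal, symplectic, metaplectic or unitary group $G$ over $\R$ or $\C$. The group need not be quasi-split. The integral is the quotient of $L$-factors known from the finite places, multiplied by an explicit entire function given by a Mellin-Barnes integral. That function is $1$ when the dimensions of the two spaces in the construction differ by at most one, and in no other case. The proof combines the Berezin kernel with the symmetry of the Whittaker function of $\GL_m$ in its parameters.
\end{abstract}

\maketitle

\section*{Introduction}

The Rankin-Selberg method represents the tensor product $L$-function of a classical group $G$ and $\GL_m$ by a product of local zeta integrals. For generic representations these integrals go back to \cite{GePS}, and they were extended to all $m$ in \cite{Gi}, \cite{So}, \cite{GRS}, \cite{Ka}. In \cite{GPR} and \cite{JZ} the Whittaker model of the representation $\pi$ of $G$ is replaced by a Bessel model, taken with respect to a representation $\sigma$ of a smaller group. At a finite place with unramified data the value of the integral is
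\begin{equation}\label{eq:padic}
 \frac{L(s,\pi\times\tau)}{L(s+\hf,\sigma\times\tau)\,L(2s,\tau,\varrho)},
\end{equation}
where $\varrho$ is the symmetric square, the exterior square or an Asai representation.

At the archimedean places, explicit evaluations in general rank have concerned split groups and values of $m$ close to the rank of $G$. Following the work of Stade \cite{St01}, \cite{St02} on general linear groups, Ishii and Stade \cite{IS13} showed that the spherical integral on $\SO_{2n+1}\times\GL_m$ equals \eqref{eq:padic} for $m=n,n+1$. For $m=n-1$ they found an additional one-dimensional Barnes integral. In \cite{IS26} they obtained \eqref{eq:padic} for the split groups $\SO_{2n}(\R)\times\GL_n(\R)$ and $\Sp_{2n}(\R)\times\GL_n(\R)$. Closely related formulas for the Toda chains of types $B_n$ and $BC_n$ are due to Iorgov and Shadura \cite{IoS} and to Belousov, Derkachov and Khoroshkin \cite{BDK}. On the level of radial parts they correspond to the case $W=0$, $m=r$ below.

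Our aim is to remove the restrictions on $m$, on the group and on the field. We allow all signatures, and hence non-generic representations.

To state the result, let $V$ be an $\epsilon$-hermitian space over $E=\R$ or $\C$, with group $G(V)$. Let $W\subset V$ be a nondegenerate subspace whose complement is split, of dimension $2r+1$ if $\epsilon=1$ and $2r$ if $\epsilon=-1$. We call $(V,W)$ a relevant pair of index $r$. Let $\pi,\sigma$ be spherical principal series of $G(V),G(W)$, and let $b$ be a Bessel ($\epsilon=1$) or Fourier-Jacobi ($\epsilon=-1$) period for $(\pi,\sigma)$. Whittaker functionals are a special case. The values of $b$ on spherical vectors give a $\rho$-shifted function $\tB_b$ on $\R_+^r$.

For $\lambda\in\C^m$, let $\tau_\lambda$ be the spherical principal series of $\GL_m(E)$ and $\tW_\lambda$ its $\rho$-shifted Whittaker function. Put
\[
 Q(\lambda;\pi,\sigma)=|2|_E^{\theta(\lambda_1+\dots+\lambda_m)}
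 \frac{L(0,\pi\times\tau_\lambda)}{L(\hf,\sigma\times\tau_\lambda)L(0,\tau_\lambda,\varrho)} .
\]
The number $\theta\in\{0,\pm\hf\}$ only reflects our choice of additive characters. For $\lambda_j=s+\mu_j$ this is \eqref{eq:padic} with $\tau=\tau_\mu$, times a power of $2$. Finally put
\begin{equation}\label{eq:E}
 \cE(y;\pi,\sigma)=\int_{\re\eta_1=\dots=\re\eta_r=C}
 Q(\eta;\pi,\sigma)\,\tW_{-\eta}(y)\,d\varpi(\eta),\qquad y\in\R_+^r,
\end{equation}
where $C$ is large and $d\varpi$ is the Whittaker-Plancherel measure, whose density is a constant times $\prod_{i\ne j}\GE(\eta_i-\eta_j)^{-1}$. For $r=0$ we have $\cE=1$.

The zeta integral on $G(V)\times\GL_m$ pairs $\pi$ with the representation $\Pi_\lambda$ induced from $\tau_\lambda|\det|_E^{-1/2}\otimes\sigma$. The latter lives on $G(V')$, where $V'$ is the sum of $W$ and $m$ hyperbolic planes. In one order or the other, $V$ and $V'$ form a relevant pair, of index
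\[
 k=\bigl\lfloor\hf|\dim V-\dim V'|\bigr\rfloor .
\]
Let $Z(\lambda;y)$ be the $\rho$-shifted zeta integral of the spherical data, with the vector on the larger group translated by $y\in\R_+^k$. The usual spherical integral is the case $y=1$. We write $\doteq$ for equality up to a positive constant which is independent of all parameters and variables.

\begin{thm}[Theorems \ref{thm:basic} and \ref{thm:main}, Lemma \ref{lem:E}]
Let $b$ be any period for $(\pi,\sigma)$.

{\rm(i)} There is a number $c(b)$ such that $\tB_b(y)=c(b)\,\cE(y;\pi,\sigma)$.

{\rm(ii)} Let $m\ge1$, $\mu\in\C^m$ and $\lambda_j=s+\mu_j$ with $\re s$ large. Then
\[
 Z(\lambda;y)\doteq c(b)\,Q(\lambda;\pi,\sigma)\times
 \begin{cases}\cE(y;\pi,\Pi_\lambda)&\text{if }m\le r,\\
 \cE(y;\Pi_\lambda,\pi)&\text{if }m>r.\end{cases}
\]

{\rm(iii)} The last factor is entire in all the parameters. It is $1$ if $k=0$. If $k\ge1$, there is no $y$ for which it is a nonzero constant, or such a constant times the exponential of a linear form in the parameters.
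\end{thm}

Thus the unramified formula holds at infinity exactly when $k=0$, and the theorem gives the discrepancy in all other cases. For Whittaker functionals, $c(b)=1$ is the usual completion of the Jacquet integral by gamma factors. The two identities of \cite{IS26} are instances of $k=0$; see Corollary \ref{cor:split}. The constant in $\doteq$ can be absorbed into a Haar measure. Unlike \cite{IS26}, we do not compute it for a prescribed measure.

The proof uses no explicit formula for Whittaker functions on $G(V)$. The main step is the case $m=r$. By induction in stages, the integral for $\GL_{r+1}$ arises from the one for $\GL_r$ by one further integration. The Berezin kernel shows that this integration contributes an explicit product of gamma factors; when $\epsilon=-1$ this holds in the limit $y\to\infty$. So the integral for $\GL_{r+1}$, divided by $Q(\lambda;\pi,\sigma)$, does not depend on $\lambda_{r+1}$. Being symmetric in $\lambda$, it is constant. The cases $m<r$ then follow by Plancherel inversion, and the cases $m>r$ by comparing residues.

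Several ingredients are borrowed. Applying to a Shintani function a Hecke operator whose eigenvalue is the standard $L$-factor is an idea of Murase and Sugano \cite{MS}. The spherical transform of the Berezin kernel is known; see Neretin \cite{Ne} and, for line bundles, Zhang \cite{Zh}. We rederive it because we need the intermediate formulas. Induction in stages is a standard device for these integrals \cite{So}, \cite{IM}, and Plancherel inversion is used in the same way in \cite{BDK}.

Section \ref{sec:Ber} treats the Berezin integrals. Section \ref{sec:Wh} recalls what we need about Whittaker functions and studies two operations on periods. Section \ref{sec:basic} defines the zeta integrals and evaluates them for $m=r$. Section \ref{sec:all} deals with arbitrary $m$.

\section{Formulas for Berezin integrals}\label{sec:Ber}

\subsection{Classical groups and $L$-factors}

Let $(E,F)$ be $(\R,\R)$, $(\C,\C)$ or $(\C,\R)$, and let $x\mapsto x^c$ generate ${\rm Gal}(E/F)$. Put $d=[E:\R]$, $|x|_E=|x|^d$ and $\psi(x)=\exp(2\pi i\,{\rm Tr}_{E/\R}x)$. As usual $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. We abbreviate $\GE(a+b)\GE(a-b)$ to $\GE(a\pm b)$.

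Fix $\epsilon=\pm1$. A space $V$ over $E$ carries a nondegenerate form, linear in the first variable, with $\langle v,u\rangle=\epsilon\langle u,v\rangle^c$. Let $G(V)$ be $\SO(V)$, $\Sp(V)$ or ${\rm U}(V)$. We equip $V$ with a positive inner product such that $\langle u,v\rangle=(u,Jv)$ for a linear or antilinear isometry $J$ with $J^2=\epsilon$. It defines adjoints $g^*$ and a maximal compact subgroup $K$. All direct sums below are orthogonal for $(\,,)$, and the vectors $e,f,e_i,f_i$ are unit vectors. The pairs $(e,f)$ and $(e_i,f_i)$, $i\ge1$, are hyperbolic, with $\langle e,f\rangle=\langle e_i,f_i\rangle=1$. Put
\[
 \fz=\{t\in E\mid t^c=-\epsilon t\},\qquad \kappa=\dim_\R\fz,\qquad
 \rho_V=\hf\dim V-1+\kappa/d .
\]
If $V=Ee\oplus V_0\oplus Ef$, the unipotent radical $N$ of the stabilizer of $Ee$ consists of the elements
\[
 n(x,t):\quad e\mapsto e,\quad v\mapsto v+\langle v,x\rangle e,\quad
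 f\mapsto f-x+(t-\hf\langle x,x\rangle)e ,
\]
where $x,v\in V_0$ and $t\in\fz$. A number $a>0$ acts by $e\mapsto ae$, $f\mapsto a^{-1}f$. Its modulus on $N$ is $|a|_E^{2\rho_V}$.

A \emph{relevant pair} $(V,W)$ of index $r\ge0$ is given by
\[
 V=X\oplus W\oplus Ee_0\oplus X^\vee\quad(\epsilon=1),\qquad
 V=X\oplus W\oplus X^\vee\quad(\epsilon=-1).
\]
Here $X$ and $X^\vee$ are spanned by $e_1,\dots,e_r$ and $f_1,\dots,f_r$, and $\langle e_0,e_0\rangle=\pm1$. The hyperbolic planes, $W$ and $Ee_0$ are mutually perpendicular for $\langle\,,\rangle$.

Suppose that $\epsilon=-1$. Then $N$ is the Heisenberg group of $V_0$. Let $\omega=\omega_{V_0}$ be its smooth Schr\"odinger representation with central character $\psi(t/2)$, and write $\omega(x)=\omega(n(x,0))$. The Gaussian $\phi=\phi_{V_0}$ is a vector with $(\omega(x)\phi,\phi)=e^{-\pi d\|x\|^2/2}$. For every $V$ we replace $G(V)$ by its extension by the circle which acts on $\omega_V$, and we lift $K$ so that it fixes $\phi_V$. Unipotent subgroups and $\GL(X)$ are lifted as in the mixed model. In that model $\omega_V$ acts on $\omega_W$-valued Schwartz functions of a row vector $\xi\in E^r$, the group $G(W)$ acts on the values, and
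\begin{equation}\label{eq:mixed}
\begin{gathered}
 \omega(a)\Phi(\xi)=|\det a|_E^{1/2}\Phi(\xi a)\ \ (a\in\GL(X)),\qquad
 \omega(x)\Phi(\xi)=\psi(-\xi x)\Phi(\xi)\ \ (x\in X),\\
 \omega(n(x,t))\Phi(\xi)=\omega_W(n(\xi^cx,\xi\xi^ct))\Phi(\xi)\ \ (r=1,\ x\in W),\\
 \phi_V(\xi)=|2|_E^{r/4}e^{-\pi d\|\xi\|^2}\phi_W .
\end{gathered}
\end{equation}
A representation has \emph{weight} $j\in\{0,1\}$ if the circle acts by its $j$-th power. When $\epsilon=1$ we put $j=0$, $\omega=\C$ and $\phi=1$.

Let $V$ have Witt index $n$ and anisotropic kernel of dimension $n_0$. The spherical principal series $\pi=\pi_\nu$ of weight $j$ is the normalized smooth induction, from a minimal parabolic subgroup, of the character which is $\prod_{i=1}^n|a_i|_E^{\nu_i}$ on the split part, is trivial on the intersection with $K$, and has weight $j$. We fix a $K$-fixed vector $v_\pi\neq0$. Put
\[
 \Lambda(s,\pi)=\prod_{i=1}^n\GE(s\pm\nu_i),\qquad L(s,\pi)=L_0(s,\pi)\Lambda(s,\pi),
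\]
with the following data, where $p\in\{0,1\}$ is the parity of $n_0+j$.
\[
\begin{array}{l|l|l|r}
 G(V)&L_0(s,\pi)&\zeta_\pi(s)&\theta_\pi\\\hline
 \SO,\ \dim V\text{ even}&\prod_{1\le i\le n_0/2}\Gamma_\C(s+\frac{n_0}2-i)&1&-1/2\\
 \SO,\ \dim V\text{ odd}&\prod_{1\le i\le n_0/2}\Gamma_\C(s+\frac{n_0}2-i)&\GE(s)&1/2\\
 \Sp,\ j=0&\GE(s)&1&-1/2\\
 \Sp,\ j=1&1&\GE(s)&1/2\\
 {\rm U}&\prod_{i=1}^{n_0}\Gamma_\C(s+|\frac{n_0+1+j}2-i|)&\Gamma_\R(s+p)&0
\end{array}
\]
For $j=0$, $L(s,\pi)$ is the standard Langlands factor. For $j=1$ it is its counterpart for genuine representations. We also attach to $\pi$ the numbers
\[
 l=\begin{cases}j/2&(F=\R),\\0&(F=\C),\end{cases}\qquad
 \alpha_\pi=\kappa/d+l,\qquad \beta_\pi=1/d-l .
\]

From now on $\pi$ and $\sigma$ are spherical principal series on the two members of a relevant pair, in either order. Their weights add up to $1$ if $\epsilon=-1$. The function $Q$ of the introduction is
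\[
 Q(\lambda;\pi,\sigma)=\frac{\prod_i q(\lambda_i;\pi,\sigma)}{\prod_{i<i'}\GE(\lambda_i+\lambda_{i'})},
 \qquad
 q(s;\pi,\sigma)=\frac{|2|_E^{\theta_\sigma s}\,L(s,\pi)}{L(s+\hf,\sigma)\,\zeta_\sigma(2s)} .
\]
The parameters of $\Pi_\lambda$ are those of $\sigma$ together with the numbers $\lambda_i-\hf$. Hence
\begin{equation}\label{eq:Qmult}
 Q((\lambda,\eta);\pi,\sigma)=Q(\lambda;\pi,\sigma)\,Q(\eta;\pi,\Pi_\lambda)
 \prod_{i,i'}\GE(1+\eta_{i'}-\lambda_i).
\end{equation}

All our representations have moderate growth. For a principal series in the compact picture, the exponent of growth of a given seminorm depends only on the real parts of the parameters. We use this freely to justify convergence.

\subsection{The Berezin kernel}

For $g\in G(V)$ put $\Delta(g)=\det\hf(1+gg^*)=\Delta(g^{-1})$ and $\chi(g)=(\omega(g)\phi,\phi)$. The Berezin kernel of weight $j$ is the bi-$K$-invariant function
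\[
 D_s(g)=\Delta(g)^{-d(s+\rho_V)/2}\bigl(\overline{\chi(g)}/|\chi(g)|\bigr)^j .
\]
For $A>0$ and $t\in\fz$ put
\[
 R_w(A,t)=(A^2+|t|^2)^{-dw/2}\Bigl(\frac{A+it}{A-it}\Bigr)^{dl/2},
\]
where the last factor is omitted if $l=0$.

\begin{lem}\label{lem:kernel}
Let $V=Ee\oplus V_0\oplus Ef$, $h\in G(V_0)$ and $P_h(x)=((1+hh^*)^{-1}x,x)$. There is a map $X_h:V_0\to\fz$ with $X_h(\xi x)=\xi\xi^cX_h(x)$ such that, for $w=s+\rho_V$,
\begin{equation}\label{eq:kernel}
 D_s(n(x,t)^{-1}ah)=|2a|_E^w\,R_w\bigl(1+a^2+P_h(x),\,t+X_h(x)\bigr)\,D_{s+1}(h).
\end{equation}
The last factor is the kernel of $G(V_0)$. If $\epsilon=-1$, then moreover $|\chi(h)|=\Delta(h)^{-d/4}$ and
\begin{equation}\label{eq:Wigner}
 (\omega(x)\phi,\omega(h)\phi)=\overline{\chi(h)}\,e^{-\pi dP_h(x)}\psi(X_h(x)/2).
\end{equation}
\end{lem}

\begin{proof}
Write $g=n(x,t)^{-1}ah$, $T=(1+hh^*)^{-1}$, $A=1+a^2$ and $P=P_h(x)$.

Let $\epsilon=1$. The adjoint of $hh^*$ for $\langle\,,\rangle$ is its inverse, so that of $T$ is $1-T$. Therefore $X_h(x)=\langle Tx,x\rangle-\hf\langle x,x\rangle$ lies in $\fz$, and $((1-T)Jx,Jx)=P$. The number $2^{\dim V}\Delta(g)$ is the determinant of the form $\|\cdot\|^2+\|g^{-1}\cdot\|^2$. Evaluate this form at $\xi e+v+\eta f$. Completing the square in $\xi$ contributes the factor $A/a^2$ and leaves
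\[
 A|\eta|^2+\|v\|^2+\|h^{-1}(v-\eta x)\|^2
 +A^{-1}\bigl|\langle v,x\rangle+\eta(t-\hf\langle x,x\rangle)\bigr|^2 .
\]
After $v\to v+\eta Tx$ this becomes
\[
 (A+P)|\eta|^2+((1-T)^{-1}v,v)+A^{-1}|\langle v,x\rangle+\eta(t+X_h(x))|^2 .
\]
The last term has rank one, so the determinant is
\[
 \det(1-T)^{-1}A^{-1}\bigl((A+P)^2+|t+X_h(x)|^2\bigr).
\]
Thus $\Delta(g)=\Delta(h)((A+P)^2+|t+X_h(x)|^2)/4a^2$, which is \eqref{eq:kernel}.

Let $\epsilon=-1$. For the last two assertions we may assume, by the Cartan decomposition, that $h$ is positive and diagonal. They then reduce to a Gaussian integral in each hyperbolic plane. If $x$ has components $p_ie_i+q_if_i$ in these planes, $X_h(x)$ is a real linear combination of the $p_iq_i^c+p_i^cq_i$. Now \eqref{eq:mixed} and \eqref{eq:Wigner} give
\[
 \overline{\chi(g)}=|2a|_E^{1/2}\,\overline{\chi(h)}\,I(A+P,t+X_h(x)),\qquad
 I(A,t)=\int_Ee^{-\pi dA|\xi|^2}\psi(\xi\xi^ct/2)\,d\xi ,
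\]
with $d\xi$ self-dual. We have $I(A,t)=(A-it)^{-d/2}$ if $F=\R$, and $I(A,t)=(A^2+|t|^2)^{-1/2}$ if $F=\C$. Since $R_w=|I|^{2w-j}I^j$ and $D_s=|\chi|^{2w-j}\overline\chi^{\,j}$, we obtain \eqref{eq:kernel}.
\end{proof}

\begin{lem}\label{lem:beta}
Let $P$ be a positive hermitian form on $V_0$ and let $w=s+\rho_V$ with $\re s$ large. With $\alpha,\beta$ attached to the weight $j$,
\[
 \int_{V_0}\!\int_\fz R_w(A+P(x),t)\,dt\,dx\doteq
 \frac{|2A|_E^{-s}\,|\det P|_E^{-1/2}\,\GE(2s)}
 {\GE(s+\hf\dim V_0+\alpha)\,\GE(s+\hf\dim V_0+\beta)} .
\]
\end{lem}

\begin{proof}
We have
\[
 \int_\fz R_w(A,t)\,dt\doteq
 \frac{2^{-dw}A^{\kappa-dw}\,\Gamma(dw-\kappa)}
 {\Gamma\bigl(\frac{d(w+l)}2\bigr)\Gamma\bigl(\frac{d(w-l)+1-\kappa}2\bigr)} .
\]
For $\kappa=1$ this is Cauchy's beta integral. For $\kappa=0,2$ the left side is elementary, and one applies the duplication formula. Since $dw-\kappa=ds+\hf\dim_\R V_0$, polar coordinates give
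\[
 \int_{V_0}(A+P(x))^{\kappa-dw}dx\doteq|\det P|_E^{-1/2}A^{-ds}\,\Gamma(ds)/\Gamma(dw-\kappa).\qedhere
\]
\end{proof}

\subsection{The spherical transform}

For $\re s$ large, define $\gamma(s,\pi)$ by
\[
 \int_{G(V)}D_s(g)\pi(g)v_\pi\,dg=\gamma(s,\pi)v_\pi ,
\]
where $D_s$ has the weight of $\pi$.

\begin{prop}[cf.\ \cite{Ne}, \cite{Zh}]\label{prop:gamma}
We have
\[
 \gamma(s,\pi)\doteq\Lambda(s,\pi)\prod_{i=1}^n
 \frac1{\GE(s+\hf\dim V-i+\alpha_\pi)\,\GE(s+\hf\dim V-i+\beta_\pi)} .
\]
\end{prop}

\begin{proof}
This is clear for $n=0$. Otherwise let $\pi$ be induced from $|\cdot|_E^{\nu_1}\otimes\pi_0$. The Iwasawa decomposition gives
\[
 \gamma(s,\pi)v_{\pi_0}\doteq\int_{G(V_0)}\int_0^\infty\!\!\int_N
 D_s(uah)\,|a|_E^{\nu_1-\rho_V}\pi_0(h)v_{\pi_0}\,du\,\frac{da}a\,dh .
\]
Integrate over $N$ by Lemmas \ref{lem:kernel} and \ref{lem:beta}. Since
\begin{equation}\label{eq:detP}
 |\det P_h|_E^{-1/2}D_{s+1}(h)\doteq D_s(h),
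\end{equation}
the integral over $h$ gives $\gamma(s,\pi_0)$. The remaining integral is
\[
 \int_0^\infty|a|_E^{s+\nu_1}|1+a^2|_E^{-s}\,\frac{da}a\doteq\frac{\GE(s\pm\nu_1)}{\GE(2s)} .
\]
The formula follows by induction on $n$.
\end{proof}

For a representation $\sigma$ of $G(V_0)$, let $z\rtimes\sigma$ be induced from the stabilizer of $Ef$, where an element multiplying $f$ by $a$ acts through $|a|_E^z$. Let $f_z$ be the $K$-fixed vector with $f_z(1)=v_\sigma$.

\begin{lem}\label{lem:section}
For $\re z$ large and $w=z+\rho_V$,
\begin{equation}\label{eq:section}
 \gamma(z+1,\sigma)f_z(n(x,t))=\int_{G(V_0)}D_{z+1}(h)
 R_w(1+P_h(x),t+X_h(x))\,\sigma(h)v_\sigma\,dh .
\end{equation}
Moreover $\int_Nf_z(u)\,du=C(z,\sigma)v_\sigma$, with the Gindikin-Karpelevich factor
\begin{equation}\label{eq:GK}
 C(z,\sigma)\doteq\frac{\Lambda(z,\sigma)}{\Lambda(z+1,\sigma)}\cdot
 \frac{|2|_E^{-z}\,\GE(2z)}{\GE(z+\frac{n_0}2+\alpha_\sigma)\GE(z+\frac{n_0}2+\beta_\sigma)} .
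\end{equation}
\end{lem}

\begin{proof}
Write $g=n(x,t)$ as $\bar ua_1^{-1}h_1k_1$, with $\bar u$ in the group opposite to $N$, $h_1\in G(V_0)$ and $k_1\in K$. Then $f_z(g)=|a_1|_E^w\sigma(h_1)v_\sigma$. Consider $|2a|_E^{-w}D_z(g^{-1}ah)$ as $a\to0$. By \eqref{eq:kernel} it tends to the kernel in \eqref{eq:section}. By \eqref{eq:kernel} with the roles of $e$ and $f$ interchanged, it tends to $|a_1|_E^wD_{z+1}(h_1^{-1}h)$. Integrating both limits against $\sigma(h)v_\sigma$ gives \eqref{eq:section}.

Now integrate \eqref{eq:section} over $N$. By Lemma \ref{lem:beta} and \eqref{eq:detP}, $C(z,\sigma)$ is $\gamma(z,\sigma)/\gamma(z+1,\sigma)$ times the right side of Lemma \ref{lem:beta} at $s=z$, $A=\det P=1$. By Proposition \ref{prop:gamma} this telescopes to \eqref{eq:GK}.
\end{proof}

\begin{lem}\label{lem:q}
{\rm(i)} If $\epsilon=1$, and $\pi,\sigma$ live on $W\oplus Ee_0$ and $W$, then
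\[
 q(z+\hf;\pi,\sigma)\doteq|2|_E^{-z/2}\,\gamma(z+\hf,\pi)/\gamma(z+1,\sigma).
\]
{\rm(ii)} If $\epsilon=-1$, and $\pi,\sigma$ both live on $W$, then
\[
 q(z+\hf;\pi,\sigma)\doteq
 \frac{|2|_E^{-z/2}\,\gamma(z+\hf,\pi)}{\GE(z+\hf\dim W+\alpha_\sigma)\,\gamma(z+1,\sigma)} .
\]
{\rm(iii)} In all cases, $C(z,\sigma)\doteq\GE(2z)\,q(z;\sigma,\pi)\,q(z+\hf;\pi,\sigma)$.
\end{lem}

\begin{proof}
Let $n_0$ refer to $\sigma$ and $n_0'$ to $\pi$. Put
\[
 g(z)=\begin{cases}
 1&(\epsilon=1,\ n_0'=n_0+1),\\
 \GE(z+\frac{n_0}2+\alpha_\sigma)\GE(z+\frac{n_0}2+\beta_\sigma)&(\epsilon=1,\ n_0'=n_0-1),\\
 \GE(z+\frac{n_0}2+\alpha_\sigma)&(\epsilon=-1).
 \end{cases}
\]
After cancellation, $g(z)L_0(z+\hf,\pi)/L_0(z+1,\sigma)$ equals
\[
 1,\qquad \GE(z+\hf)\GE(z+\hf+\tfrac1d),\qquad \Gamma_\C(z+\tfrac{1+p}2),
\]
according as $\theta_\sigma=-\hf,\hf,0$. We have $\GE(s)\GE(s+\frac1d)\doteq|2|_E^{-s}\GE(2s)$ and $\Gamma_\C(s)\doteq2^{-s}\Gamma_\R(2s)$. In each case it follows that
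\begin{equation}\label{eq:qclosed}
 q(z+\hf;\pi,\sigma)\doteq\frac{|2|_E^{-z/2}\,\Lambda(z+\hf,\pi)}{g(z)\,\Lambda(z+1,\sigma)} .
\end{equation}
Compare this with Proposition \ref{prop:gamma}. In (i) the denominators of the two functions $\gamma$ agree term by term, except for one additional term $g(z)$ when the Witt indices differ. For $\epsilon=-1$ we have $\alpha_\pi=\beta_\sigma+\hf$ and $\beta_\pi=\alpha_\sigma-\hf$, so the denominators telescope, giving (ii). Finally (iii) follows from \eqref{eq:GK} and two applications of \eqref{eq:qclosed}.
\end{proof}

\section{Whittaker functions and periods}\label{sec:Wh}

\subsection{Spherical Whittaker functions on $\GL_m(E)$}

Let $U_m$ be the upper triangular unipotent group and $\psi_m(u)=\psi(\sum u_{i,i+1})$. We identify $\R_+^m$ with the positive diagonal matrices, and write $d^\times y=\prod dy_i/y_i$. Let $\tau_\lambda$ be induced from the character $\prod|a_i|_E^{\lambda_i}$ of the \emph{lower} triangular group. The Jacquet integral $\int_{U_m}v(ug)\psi_m(u)\,du$ converges absolutely for $\re\lambda_1<\dots<\re\lambda_m$. Let $W_\lambda$ be $\prod_{i<i'}\GE(1+\lambda_{i'}-\lambda_i)$ times the Jacquet integral of the spherical vector with $v(1)=1$. Put $\tW_\lambda=\delta_m^{-1/2}W_\lambda$ on $\R_+^m$, where $\delta_m$ is the modulus on $U_m$.

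We quote the following facts. Parts (i) and (ii) are in \cite{St90}, \cite{GLO}, \cite{IS13}, \cite{IM}, and part (iii) is in \cite[Chapter 15]{Wa}, \cite{Ko}. The radial parts for $E=\C$ are rescalings of those for $E=\R$ \cite{St95}.

\begin{prop}\label{prop:GL}
{\rm(i)} The function $\tW_\lambda$ is entire and symmetric in $\lambda$. For $\eta\in\C^{m-1}$,
\[
 \tW_{(s,\eta)}(y)\doteq\int_{\R_+^{m-1}}\Bigl|\frac{\det y}{\det x}\Bigr|_E^{s}
 \exp\Bigl(-\pi d\sum_{i<m}\Bigl(\frac{y_i^2}{x_i^2}+\frac{x_i^2}{y_{i+1}^2}\Bigr)\Bigr)\tW_\eta(x)\,d^\times x .
\]
{\rm(ii)} If $\re\eta_i>\re s$ for all $i$, the same integral with the term $y_1^2/x_1^2$ deleted converges absolutely and is
\[
 \doteq|y_1|_E^s\prod_i\GE(\eta_i-s)\cdot\tW_\eta(y_2,\dots,y_m).
\]
{\rm(iii)} The map $B\mapsto\int B\,\tW_\eta\,d^\times y$ extends to an isometry of $L^2(\R_+^m)$ onto the symmetric functions in $L^2(i\R^m,d\varpi)$. Here $d\varpi\doteq\prod_{i\ne i'}\GE(\eta_i-\eta_{i'})^{-1}\prod_i d\im\eta_i$.
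\end{prop}

By (i), $\tW_{\lambda+(s,\dots,s)}=|\det|_E^s\tW_\lambda$ and $|\tW_\lambda|\le\tW_{\re\lambda}$. By H\"older's inequality, $\tW_\lambda(y)$ is log-convex in $\lambda\in\R^m$. This gives the following \emph{convexity principle}. The real $\lambda$ for which $\tW_\lambda$ is absolutely integrable against a given measure form a convex symmetric set, and the integral is holomorphic in the tube over the interior of that set.

We call a continuous function $B$ on $\R_+^r$ \emph{gauged} if there is $M$ such that, for every $A$,
\begin{equation}\label{eq:gauge}
 |B(y)|\ll_A|\det y|_E^{-M}\prod_i(1+y_i)^{-A}.
\end{equation}
For increasing real parts, the Jacquet integral gives $\tW_\lambda(y)\ll\prod|y_i|_E^{\re\lambda_i}$. By convexity, $\int B\,\tW_\lambda\,d^\times y$ is therefore holomorphic for $\re\lambda_i>M$.

\subsection{The integral $\cE(y;\pi,\sigma)$}

\begin{lem}\label{lem:E}
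Let $(V,W)$ have index $r\ge1$, with $\pi=\pi_\nu$ on $V$ and $\sigma$ on $W$.

{\rm(i)} The integral \eqref{eq:E} converges absolutely and locally uniformly, and is independent of large $C$. It is entire and even in each parameter of $\pi$ and $\sigma$.

{\rm(ii)} If $B$ is gauged and $\int B\,\tW_\eta\,d^\times y=c\,Q(\eta;\pi,\sigma)$ for $\re\eta_i=C$ large, then $B=c\,\cE(\,\cdot\,;\pi,\sigma)$.

{\rm(iii)} For fixed $y$, $\cE(y;\pi,\sigma)\to0$ as $\im\nu_1\to\infty$. In particular, it is not a nonzero constant times the exponential of a linear form in the parameters.
\end{lem}

\begin{proof}
The function $\tW_{it}$ is an eigenfunction of the Toda Hamiltonian, an elliptic operator, with eigenvalue proportional to $\|t\|^2$. Let $u$ be symmetric and compactly supported. The Sobolev inequality and Proposition \ref{prop:GL}(iii) bound $|\int u(t)\tW_{it}(y)\,d\varpi|$ by a constant times the $L^2(d\varpi)$-norm of $(1+\|t\|^2)^ru$, locally uniformly in $y$. By duality,
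\begin{equation}\label{eq:Sob}
 \int|\tW_{it}(y)|^2(1+\|t\|^2)^{-2r}d\varpi\quad\text{is locally bounded in }y.
\end{equation}
In \eqref{eq:qclosed} the factors $\GE$ in the numerator outnumber those in the denominator by $2r$ if $\epsilon=1$, and by $2r-1$ if $\epsilon=-1$. Put $t=\im\eta$. By Stirling's formula, $|Q|^2$ times the density of $d\varpi$ is at most a polynomial times $e^{-\pi dS/2}$, where
\[
 S=(2r-1)\sum_i|t_i|-\sum_{i<i'}\bigl(|t_i+t_{i'}|+|t_i-t_{i'}|\bigr)\ge\sum_i|t_i| .
\]
The Cauchy-Schwarz inequality and \eqref{eq:Sob} give the convergence. Cauchy's theorem in the direction $(1,\dots,1)$ allows us to increase $C$, and the rest of (i) follows. Part (ii) is Proposition \ref{prop:GL}(iii) applied to $|\det|_E^CB$.

For (iii) put $T=|\im\nu_1|$. The factors $\GE(\eta_i\pm\nu_1)$ contribute $2\max(|t_i|,T)$ to $S$ in place of $2|t_i|$. Hence $S\ge\hf\sum_i(|t_i|+T)$, with a polynomial loss in $t$ and $T$, and $\cE\to0$. An exponential which is even in each parameter is constant, which proves the last assertion.
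\end{proof}

\subsection{Bessel and Fourier-Jacobi periods}

Let $(V,W)$ have index $r$. Let $N_r$ be the unipotent radical of the stabilizer of the flag defined by $e_1,\dots,e_r$. As in \cite{GGP}, we define a representation $\Omega$ of $N_r\rtimes G(W)$. For $\epsilon=1$ it is the character $u\mapsto\psi(\sum_{i\le r}\langle ue_{i+1},f_i\rangle)$, where $e_{r+1}=e_0$. For $\epsilon=-1$ it is $\psi(\sum_{i<r}\langle ue_{i+1},f_i\rangle)\otimes\omega_W$, where $N_r$ acts on $\omega_W$ through its Heisenberg quotient. A \emph{period} for $(\pi,\sigma)$ is a continuous trilinear form $b$ on $\pi\times\sigma\times\overline\Omega$ which is invariant under $N_r\rtimes G(W)$.

Let $\xi_0=(0,\dots,0,1)$. For $g\in\GL(X)=\GL_r(E)$ put
\[
 B_b(g)=|\det g|_E^{\frac{r-1}2-\rho_V}\,e^{-\pi d\|\xi_0g\|^2}\,b(\pi(g)v_\pi,v_\sigma,\phi),
\]
where the exponential is omitted if $\epsilon=1$ or $r=0$. Put
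\[
 \tB_b=\delta_r^{-1/2}B_b|_{\R_+^r},\qquad M_b(\lambda)=\int_{\R_+^r}\tB_b\,\tW_\lambda\,d^\times y .
\]
The function $\tB_b$ is gauged. Indeed, $b(\pi(y)v,v',\Phi)$ has moderate growth in $y$, with an exponent independent of the vectors. Applying a suitable root vector to $v$ multiplies it by a nonzero constant times $y_i/y_{i+1}$ or, when $\epsilon=1$, times $y_r$. When $\epsilon=-1$ the decay in $y_r$ comes from the Gaussian. The same argument applies to arbitrary vectors, and to any Schwartz function in place of the Gaussian. The constants in \eqref{eq:gauge} are then continuous seminorms of the data.

\subsection{Two operations on periods}

First let $\epsilon=1$, and let $b$ be a period of index $0$ for $(\pi,\sigma)$, so that $V=W\oplus Ee_0$. Put $V^+=V\oplus Ee_0'$, where $e_0'$ is a unit vector with $\langle e_0',e_0'\rangle=-\langle e_0,e_0\rangle$. Form $z\rtimes\sigma$ on $G(V^+)$ with respect to the isotropic line $E(e_0+e_0')$, and put
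\[
 b^+(f,v)=\int_{G(W)\backslash G(V)}b(\pi(g)v,f(g))\,dg .
\]

\begin{prop}\label{prop:cross}
For $\re z$ large, $b^+$ converges absolutely and is a period of index $0$ for $(z\rtimes\sigma,\pi)$. We have
\[
 |2|_E^{-z/2}\,b^+(f_z,v_\pi)\doteq q(z+\hf;\pi,\sigma)\,b(v_\pi,v_\sigma).
\]
\end{prop}

\begin{proof}
We may assume $\langle e_0,e_0\rangle=1$. If $G(V)$ is compact, the claim is immediate from Lemma \ref{lem:q}(i). Otherwise choose a unit vector $e'\in W$ with $Je'=-e'$. Let $a_t$ be the hyperbolic rotation of the plane of $e_0,e'$ with $a_te_0=\cosh t\,e_0+\sinh t\,e'$. Decomposing $g^{-1}e_0$ under $J$ shows that $G(V)=G(W)\{a_t\}K$.

Put $w=z+\rho_{V^+}=z+\hf+\rho_V=z+1+\rho_W$. The element $a_t^{-1}$ multiplies the norm of $e_0+e_0'$ by $\cosh t$. Use the Iwasawa decomposition in the group $\SO_0(1,2)$ of the real span of $e_0,e',e_0'$. It gives $f(a_tk_1)=(\cosh t)^{-dw}f(k_tk_1)$ for $k_1\in K$, with $k_t$ in the maximal compact subgroup of $G(V^+)$. Convergence and continuity follow from moderate growth.

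For $h\in G(W)$ we have $\Delta(h^{-1}a_t)=\det\hf(hh^*+a_{2t})$. The diagonal entry of $hh^*+a_{2t}$ at $e_0$ is $2\cosh^2t$. Its Schur complement is $hh^*+1$, because $\sinh^22t/(1+\cosh2t)=\cosh2t-1$. Hence
\[
 \Delta(h^{-1}a_t)=\Delta(h)\cosh^2t .
\]
It follows that
\[
 \gamma(z+1,\sigma)f_z(g)=\int_{G(W)}D_{z+1/2}(h^{-1}g)\,\sigma(h)v_\sigma\,dh
\]
for $g=a_t$, and so for all $g\in G(V)$. Insert this in $b^+$ and use the invariance of $b$:
\[
 \gamma(z+1,\sigma)\,b^+(f_z,v_\pi)\doteq\int_{G(V)}D_{z+1/2}(g)\,b(\pi(g)v_\pi,v_\sigma)\,dg
 =\gamma(z+\hf,\pi)\,b(v_\pi,v_\sigma).
\]
Lemma \ref{lem:q}(i) completes the proof.
\end{proof}

Next let $\epsilon=\pm1$. Let $b$ be a period for $(\sigma,\pi)$, on a pair $(V_0,W)$ of index $r-1\geq0$. Put $V=Ee\oplus V_0\oplus Ef$. Placing $e$ first in the flag makes $(V,W)$ a pair of index $r$. With $\Omega$ attached to this pair, put
\[
 b^\uparrow(f,v,\Phi)=\int_Nb(f(u),v,\overline\Omega(u)\Phi)\,du,\qquad f\in z\rtimes\sigma .
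\]
By moderate growth, this converges absolutely for $\re z$ large and defines a period for $(z\rtimes\sigma,\pi)$. For $y=(y_1,y')\in\R_+^r$, the substitution $u\to yuy^{-1}$ gives
\begin{equation}\label{eq:up}
 b^\uparrow(y\cdot f,v,\Phi)=|y_1|_E^{\rho_V-z}\int_N
 b(\sigma(y')f(u),v,\overline\Omega(yuy^{-1})\Phi)\,du .
\end{equation}

\begin{prop}\label{prop:limit}
Let $\epsilon=-1$ and let $b$ have index $0$. There is a real number $c_0$, independent of all parameters, such that for $\re z$ large
\[
 \lim_{y\to\infty}y^{c_0}e^{2\pi dy^2}\tB_{b^\uparrow}(y)\doteq
 q(z+\hf;\pi,\sigma)\,b(v_\sigma,v_\pi,\phi).
\]
\end{prop}

\begin{proof}
Here $V_0=W$. Let $j,l$ refer to $\sigma$, and put $w=z+\rho_V$, $Y=\pi dy^2$ and
\[
 \widehat R(A)=\int_\fz R_w(A,t)\psi(-y^2t/2)\,dt .
\]
Insert \eqref{eq:section} in \eqref{eq:up}, translate $t$, and replace $x$ by $x/y$. We obtain
\begin{multline}\label{eq:double}
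 \gamma(z+1,\sigma)\,e^{Y}\tB_{b^\uparrow}(y)\doteq|y|_E^{-z-\dim W}
 \int_{G(W)}\int_WD_{z+1}(h)\,\widehat R\bigl(1+y^{-2}P_h(x)\bigr)\\
 \times\psi(X_h(x)/2)\,b(\sigma(h)v_\sigma,v_\pi,\overline\omega(x)\phi)\,dx\,dh .
\end{multline}
If $F=\R$, then $R_w=(A-it)^{-p}(A+it)^{-p'}$ with $p=d(w+l)/2$ and $p'=d(w-l)/2$. If $F=\C$, integration over $\im t$ leads to the same expression with $p=p'=w-\hf$, times a constant multiple of $\Gamma(w-\hf)/\Gamma(w)$. Writing both powers as Laplace integrals, we find in either case
\[
 \widehat R(A)\doteq\frac{Y^{p-1}e^{-AY}}{\Gamma(\frac{d(w+l)}2)\Gamma(p')}
 \int_0^\infty(1+u/Y)^{p-1}u^{p'-1}e^{-2Au}\,du .
\]
The last integral is bounded for $A,y\ge1$, in terms of $\re z$ only. It tends to $2^{-p'}\Gamma(p')$ as $y\to\infty$ and $A\to1$. Also $|y|_E^{-z-\dim W}Y^{p-1}\doteq(\pi d)^{dz/2}y^{-c_0}$, which defines $c_0$. Hence, for $y\ge1$,
\begin{multline}\label{eq:bound}
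 \bigl|y^{c_0}e^{2Y}\tB_{b^\uparrow}(y)\bigr|\ll_{\re z}
 \bigl|\gamma(z+1,\sigma)\Gamma(\tfrac{d(w+l)}2)\Gamma(p')\bigr|^{-1}\\
 \times\iint|D_{z+1}(h)|\,e^{-\pi dP_h(x)}\,|b(\sigma(h)v_\sigma,v_\pi,\overline\omega(x)\phi)|\,dx\,dh .
\end{multline}
This integral is finite for $\re z$ large, since $P_h(x)\ge\|x\|^2/(1+\|h\|^2)$.

We may thus pass to the limit in \eqref{eq:double}. By \eqref{eq:Wigner} and the orthogonality relations for the Heisenberg group,
\[
 \int_We^{-\pi dP_h(x)}\psi(X_h(x)/2)\,\overline\omega(x)\phi\,dx
 \doteq\overline{\chi(h)}^{\,-1}\,\overline\omega(h)\phi .
\]
The quotient $D_{z+1}(h)/\overline{\chi(h)}$ is the kernel $D_{z+1/2}(h^{-1})$ of weight $1-j$. Moreover
\[
 b(\sigma(h)v_\sigma,v_\pi,\overline\omega(h)\phi)=b(v_\sigma,\pi(h^{-1})v_\pi,\phi).
\]
So the integral over $h$ gives $\gamma(z+\hf,\pi)b(v_\sigma,v_\pi,\phi)$. The remaining factor is
\[
 (\pi d)^{dz/2}\,2^{-p'}/\Gamma(\tfrac{d(w+l)}2)\doteq|2|_E^{-z/2}/\GE(z+\hf\dim W+\alpha_\sigma).
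\]
Now apply Lemma \ref{lem:q}(ii).
\end{proof}

\section{Archimedean zeta integrals on $G(V)\times\GL_r$}\label{sec:basic}

\subsection{The archimedean zeta integral $Z(\lambda;y)$}

Fix a period $b$ for $(\pi,\sigma)$, on a pair $(V,W)$ of index $r$. We write the integrals so that the usual Weyl elements are absorbed in the position of the inducing parabolic subgroup. For each $m$ we specify a space $V'$ and an isotropic subspace $\cX$ with an ordered basis, such that $\cX^\perp/\cX=W$.

If $m\le r$, let $V'\subset V$ be spanned by $W$ and the $e_i,f_i$ with $1\le i\le m$, and let $\cX$ have the basis $e_1,\dots,e_m$. The pair $(V,V')$ has index $k=r-m$, with flag $e_{m+1},\dots,e_r$.

If $m>r$, put $k=m-r-1$ for $\epsilon=1$ and $k=m-r$ for $\epsilon=-1$. Let $V'$ be obtained from $V^+$, respectively $V$, by adding hyperbolic pairs $(e_i',f_i')$, $1\le i\le k$. The pair $(V',V)$ has index $k$. Denote its data by $N_k'$ and $\Omega'$. Let $\cX$ have the basis
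\[
 e_1,\dots,e_r,\quad e_0+e_0',\quad\pm f_k',\dots,\pm f_1',
\]
where $e_0+e_0'$ is omitted if $\epsilon=-1$. The signs are fixed below.

Let $P\subset G(V')$ be the stabilizer of $\cX$, with unipotent radical $N_P$, and identify $\GL(\cX)$ with $\GL_m(E)$. We realize $\Pi_\lambda={\rm Ind}_P(\tau_\lambda|\det|_E^{-1/2}\otimes\sigma)$ on $\sigma$-valued functions, and put
\[
 f^\psi(g)=\int_{U_m}f(ug)\psi_m(u)\,du .
\]
The spherical section $f_\lambda$ is normalized by
\[
 f_\lambda^\psi(a)=\delta_P^{1/2}(a)\,|\det aa_0|_E^{-1/2}\,W_\lambda(aa_0)\,v_\sigma,\qquad a\in\GL_m(E).
\]
Here $a_0$ is the diagonal matrix which makes the basis orthonormal. Its entry at $e_0+e_0'$ is $2^{-1/2}$, and its other entries are $1$. This formula defines $f_\lambda^\psi$ for all $\lambda$.

Let $m\le r$. For a $k\times m$ matrix $x$, put $\bar u(x)=\bigl(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\bigr)\in\GL_r(E)$. Let $\xi_x$ be the last row of $x$, with $\xi_x=\xi_0$ if $k=0$. The zeta integral is
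\begin{equation}\label{eq:Zsmall}
 Z_m(v,f,\Phi)=\int_{U_mN_PG(W)\backslash G(V')}\int
 b\bigl(\pi(\bar u(x)h)v,f^\psi(h),\overline\omega(h)\Phi(\xi_x)\bigr)\,dx\,dh .
\end{equation}
For $m>r$ it is
\begin{equation}\label{eq:Zlarge}
 Z_m(f,v,\Phi)=\int_{(N_k'\cap P)N_rG(W)\backslash N_k'G(V)}
 b\bigl(\pi(g)v,f^\psi(g),\overline{\Omega'}(g)\Phi(\xi_0)\bigr)\,dg ,
\end{equation}
where $\pi$ is trivial on $N_k'$. When $\epsilon=1$, $\Phi$ is a scalar and there is nothing to evaluate. The group $N_k'\cap P$ consists of the elements of $U_m$ fixing the first $m-k$ basis vectors. We choose the signs in the basis so that $\overline{\Omega'}(u)\Phi(\xi_0)=\psi_m(u)\Phi(\xi_0)$ on this group. The integrand is then well defined.

In both cases we put $Z(\lambda;y)=\tB_{Z_m}(y)$ for $y\in\R_+^k$, formed with the vectors $v_\pi$, $f_\lambda$ and $\phi$. For $m=r$ the Iwasawa decomposition gives
\begin{equation}\label{eq:Zr}
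 Z(\lambda)\doteq M_b(\lambda).
\end{equation}

\subsection{A recurrence in $m$}

Let $m\ge r$. We call $\lambda$ \emph{well spaced} if the real parts of its entries are large and strictly increasing, and if for $i>r$ the number $\re\lambda_i$ is large enough in terms of $\re\lambda_1,\dots,\re\lambda_{i-1}$. This is a condition on $\re\lambda$ only. Therefore a holomorphic function on a tube
\[
 {\mathcal T}=\{\lambda\mid\re\lambda_i>C\text{ for all }i\}
\]
is determined by its values at well spaced points. Write $\lambda=(\lambda',\lambda_m)$ and $z=\lambda_m-\hf$. By induction in stages, $\Pi_\lambda=z\rtimes\Pi_{\lambda'}$ with respect to the line of the last basis vector of $\cX$.

\begin{lem}\label{lem:rec}
{\rm(i)} For well spaced $\lambda$, $Z_m$ converges absolutely and is a period. If $m>r$, then
\[
 Z(\lambda;y)\doteq\prod_{i<m}\GE(1+\lambda_m-\lambda_i)\times
 \begin{cases}
 |2|_E^{-z/2}\,Z_r^+(f_z,v_\pi)&(\epsilon=1,\ m=r+1),\\
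 \tB_{Z_{m-1}^\uparrow}(y)&(\text{otherwise}),
 \end{cases}
\]
where $f_z(1)=f_{\lambda'}$.

{\rm(ii)} The integral $Z(\lambda;y)$ converges absolutely on a tube $\mathcal T$, where it is holomorphic and symmetric in $\lambda$.
\end{lem}

\begin{proof}
We show by induction on $m$ that the integral of the absolute value of the integrand is bounded by continuous seminorms of the data. For $m=r$ this follows from \eqref{eq:gauge} and the absolute convergence of the Jacquet integral.

Let $m>r$. Write the Jacquet integral as an integral over $U_{m-1}$, followed by one over the elements $u(x)$ which add $x$ to the last basis vector. Here $x$ runs over the span of the other basis vectors.

If $k\ge1$, let $N$ be the unipotent radical of the stabilizer of $Ee_1'$. Then $N_k'=N\rtimes N_{k-1}'$, and $N\cap P$ is the group of the $u(x)$. The integrals over $N\cap P$ and $(N\cap P)\backslash N$ combine, and we get $Z_m\doteq Z_{m-1}^\uparrow$.

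If $k=0$, then $\epsilon=1$ and $m=r+1$. Modulo $N_P$, the element $u(x)$ equals an element of $N_r$ which fixes $X$ pointwise and sends $e_0$ to $e_0+x$. These elements represent $(N_r\cap H)\backslash N_r$, where $H=G(X\oplus W\oplus X^\vee)$ is the stabilizer of $e_0$. So \eqref{eq:Zlarge} unfolds to an integral over $(N_r\cap H)G(W)\backslash G(V)$. Factoring it through $H$ gives $Z_m\doteq Z_r^+$.

In both cases the inductive bound and moderate growth justify these steps for $\re z$ large, and give the bound for $m$. The definitions of $W_\lambda$ and $a_0$ give $f_\lambda\doteq\prod_{i<m}\GE(1+\lambda_m-\lambda_i)f_z$, with the extra factor $|2|_E^{-z/2}$ when the last basis vector is $e_0+e_0'$. This proves (i).

The function $Z(\lambda;y)$ is the integral of $\tW_\lambda$ against a measure independent of $\lambda$. A well spaced point remains so when its last entry is increased. The convex hull of all permutations of these points contains an orthant. So (ii) follows from the convexity principle.
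\end{proof}

\subsection{Computation for $m=r$}

\begin{thm}\label{thm:basic}
For every period $b$ for $(\pi,\sigma)$ there is a number $c(b)$ such that
\[
 M_b(\lambda)=c(b)\,Q(\lambda;\pi,\sigma)\quad(\re\lambda_i\text{ large}),\qquad
 \tB_b(y)=c(b)\,\cE(y;\pi,\sigma).
\]
\end{thm}

\begin{proof}
For $r=0$ take $c(b)=b(v_\pi,v_\sigma,\phi)$. Let $r\ge1$ and $m=r+1$. On a tube $\mathcal T\subset\C^{r+1}$ with $C$ large, consider the holomorphic function
\[
 \Psi(\lambda)=\frac{M_b(\lambda')}{Q(\lambda';\pi,\sigma)}\,Q(\lambda;\pi,\sigma)
 =M_b(\lambda')\,q(\lambda_m;\pi,\Pi_{\lambda'})\prod_{i<m}\GE(1+\lambda_m-\lambda_i).
\]
The second equality is \eqref{eq:Qmult}. We claim that $\Psi$ is symmetric.

Let $\epsilon=1$. Lemma \ref{lem:rec}(i), Proposition \ref{prop:cross} and \eqref{eq:Zr} give $Z(\lambda)\doteq\Psi(\lambda)$ at well spaced points, and hence on $\mathcal T$. The claim follows from Lemma \ref{lem:rec}(ii).

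Let $\epsilon=-1$. For $y\ge1$ consider the symmetric functions
\[
 F_y(\lambda)=e^{\sum\lambda_i^2}\,y^{c_0}e^{2\pi dy^2}Z(\lambda;y).
\]
Using Proposition \ref{prop:limit} instead, we get $\lim_{y\to\infty}F_y\doteq e^{\sum\lambda_i^2}\Psi$ at well spaced points. To continue this identity analytically we need a bound uniform in $y$.

Fix a well spaced value of $\re\lambda$, and apply \eqref{eq:bound} to the period $Z_r$. The double integral there is bounded independently of $\im\lambda$, because $|\tW_{\lambda'}|\le\tW_{\re\lambda'}$. The gamma factors grow at most exponentially in $\im\lambda$. So $F_y$ is bounded on this vertical space, uniformly in $y$. By symmetry the same is true over all permutations of $\re\lambda$. Each single $F_y$ is bounded on the tube over the convex hull of finitely many such points. By the three lines theorem, the uniform bound extends to that tube. Hence the $F_y$ form a normal family on $\mathcal T$, after increasing $C$. Any limit function as $y\to\infty$ is symmetric, and it is a positive multiple of $e^{\sum\lambda_i^2}\Psi$ since this holds at well spaced points. The claim is proved.

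Since $Q$ is symmetric, $M_b(\lambda')/Q(\lambda';\pi,\sigma)$ is a symmetric function of $\lambda_1,\dots,\lambda_{r+1}$ which does not depend on $\lambda_{r+1}$. It is therefore a constant $c(b)$. The second formula follows from Lemma \ref{lem:E}(ii).
\end{proof}

\section{Archimedean zeta integrals on $G(V)\times\GL_m$}\label{sec:all}

\subsection{The constant $c(b^\uparrow)$}

\begin{prop}\label{prop:up}
Let $b$ be a period for $(\sigma,\pi)$. For $\re z$ large,
\[
 c(b^\uparrow)\doteq q(z+\hf;\pi,\sigma)\,c(b).
\]
\end{prop}

\begin{proof}
Let $b^\uparrow$ have index $r$. In \eqref{eq:up} we have $yuy^{-1}\to1$ as $y_1\to0$. By dominated convergence and Lemma \ref{lem:section},
\[
 |y_1|_E^z\,\tB_{b^\uparrow}(y_1,y')\longrightarrow C(z,\sigma)\,\tB_b(y').
\]
Apply \eqref{eq:up} also to the derivatives of $f_z$, and argue as for \eqref{eq:gauge}. This bounds the left side by a constant times $|\det y'|_E^{-M}\prod_{i=1}^r(1+y_i)^{-A}$, for every $A$.

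Fix $\eta\in\R^{r-1}$ with large entries, and let $\re z<\re s<\min\eta_i$. By Proposition \ref{prop:GL}(i) and (ii), we have $|y_1|_E^{-s}\tW_{(s,\eta)}(y)\ll\tW_\eta(y')$, uniformly for $s$ near $z$. The left side tends to a constant times $\prod_i\GE(\eta_i-z)\tW_\eta(y')$ as $y_1\to0$ and $s\to z$. Hence $M_{b^\uparrow}(s,\eta)$ is holomorphic in this strip, and
\[
 \lim_{s-z\downarrow0}(s-z)M_{b^\uparrow}(s,\eta)\doteq
 C(z,\sigma)\prod_i\GE(\eta_i-z)\cdot c(b)\,Q(\eta;\sigma,\pi).
\]
On the other hand, Theorem \ref{thm:basic} and analytic continuation in the strip give
\[
 M_{b^\uparrow}(s,\eta)=c(b^\uparrow)\,\GE(s\pm z)\,q(s;\sigma,\pi)
 \prod_i\frac{\GE(\eta_i\pm z)}{\GE(\eta_i+s)}\cdot Q(\eta;\sigma,\pi).
\]
Comparing residues at $s=z$, we find
\[
 c(b^\uparrow)\,\GE(2z)\,q(z;\sigma,\pi)\doteq C(z,\sigma)\,c(b).
\]
The result follows from Lemma \ref{lem:q}(iii).
\end{proof}

\subsection{Computation of $Z(\lambda;y)$}

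\begin{thm}\label{thm:main}
Let $b$ be a period of index $r$ for $(\pi,\sigma)$. Let $m\ge1$, $\mu\in\C^m$ and $\lambda_i=s+\mu_i$. For $\re s$ large the integral $Z(\lambda;y)$ converges absolutely, and
\[
 Z(\lambda;y)\doteq c(b)\,Q(\lambda;\pi,\sigma)\times
 \begin{cases}\cE(y;\pi,\Pi_\lambda)&(m\le r),\\
 \cE(y;\Pi_\lambda,\pi)&(m>r).\end{cases}
\]
\end{thm}

\begin{proof}
The case $m=r$ is \eqref{eq:Zr} together with Theorem \ref{thm:basic}.

\smallskip\noindent
\emph{The case $m>r$.} Let $\lambda$ be well spaced. Combine Lemma \ref{lem:rec}(i) with Proposition \ref{prop:cross} or \ref{prop:up}. We get
\[
 c(Z_m)\doteq c(Z_{m-1})\,q(\lambda_m;\pi,\Pi_{\lambda'})\prod_{i<m}\GE(1+\lambda_m-\lambda_i).
\]
By \eqref{eq:Qmult} and induction, $c(Z_m)\doteq c(b)Q(\lambda;\pi,\sigma)$. Theorem \ref{thm:basic}, applied to the period $Z_m$, gives the formula. By Lemmas \ref{lem:rec}(ii) and \ref{lem:E}(i), it extends to the tube $\mathcal T$.

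\smallskip\noindent
\emph{The case $m<r$.} Apply the Iwasawa decomposition to \eqref{eq:Zsmall}. When $\epsilon=-1$, the Gaussian at $\xi_xg$ and the one in the definition of $B_{Z_m}$ combine to the one in $B_b$. Collecting the modulus characters, we obtain for $y\in\GL_k(E)$
\begin{equation}\label{eq:BZ}
 B_{Z_m}(y)\doteq|\det y|_E^{-m/2}\int_{U_m\backslash\GL_m}\int
 B_b\begin{pmatrix}g&0\\xg&y\end{pmatrix}W_\lambda(g)\,|\det g|_E^{k/2}\,dx\,dg .
\end{equation}

We first estimate this integral. Let $g$ and $y$ be positive and diagonal, and let $h$ be the lower triangular matrix in \eqref{eq:BZ}. Let $(a_1,\dots,a_r)$ be its Iwasawa component, and put $\Theta=\prod(1+a_i)$. By \eqref{eq:gauge}, $B_b(h)\ll_A|\det h|_E^{-M}\Theta^{-A}$. The product $a_i\cdots a_r$ is the norm of the exterior product of the rows $i,\dots,r$ of $h$. Hence
\[
 |h_{ii'}|\,h_{i+1,i+1}\cdots h_{rr}\le\Theta\qquad(i'\le i).
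\]
So $y_k\le\Theta$, while $g_m$ and the entries of $xg$ are at most $\Theta\prod\max(1,y_i^{-1})$. The function $W_\lambda=|\det|_E^sW_\mu$ decays rapidly in each $g_i/g_{i+1}$. For $\re s$ large it follows that \eqref{eq:BZ} converges absolutely, with a bound of moderate growth in $y$ and of rapid decay in $y_k$. The same bound, with the same exponent of growth, holds for the right derivatives of $B_b$ along $U_k$. By left equivariance, the derivatives along the simple roots multiply \eqref{eq:BZ} by nonzero constants times $y_i/y_{i+1}$. Thus $Z(\lambda;\cdot)$ is gauged.

Now fix $\lambda$, and let $\eta\in\C^k$ with $\re\eta_i=C$ large. Let $\varphi$ be the spherical function on $\GL_r(E)$ with
\[
 \varphi\begin{pmatrix}g&0\\ *&y\end{pmatrix}
 =|\det g|_E^{-k/2}|\det y|_E^{m/2}\,W_\lambda(g)W_\eta(y).
\]
Let $U_{m,k}$ be the upper unipotent radical of type $(m,k)$. The Jacquet integral, taken in stages, gives
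\[
 W_{(\lambda,\eta)}(h)\doteq\prod_{i,i'}\GE(1+\eta_{i'}-\lambda_i)
 \int_{U_{m,k}}\varphi(uh)\psi_r(u)\,du .
\]
Unfold, and use the Iwasawa decomposition for the lower parabolic subgroup together with \eqref{eq:BZ}:
\[
 \frac{M_b(\lambda,\eta)}{\prod_{i,i'}\GE(1+\eta_{i'}-\lambda_i)}
 \doteq\int_{(U_m\times U_k)\backslash\GL_r}B_b\,\varphi\,dh
 \doteq\int_{\R_+^k}Z(\lambda;y)\tW_\eta(y)\,d^\times y .
\]
All these integrals converge absolutely, by the estimate above and the decay of $W_\eta$ in each $y_i/y_{i+1}$. By Theorem \ref{thm:basic} and \eqref{eq:Qmult}, the left side is $c(b)Q(\lambda;\pi,\sigma)Q(\eta;\pi,\Pi_\lambda)$. Lemma \ref{lem:E}(ii) finishes the proof.
\end{proof}

\subsection{The generic case}

Suppose that $W=0$, or that $V$ is orthogonal and $\dim W=1$. Then $b$ is a Whittaker functional, and every quasi-split group of the types considered occurs in this way. Jacquet's functional on $\pi_\nu$ arises from a period of index $0$ by applying the operation $\uparrow$ a total of $r$ times. By Proposition \ref{prop:up} and analytic continuation, its constant $c$ is a positive multiple of
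\[
 \prod_{i=1}^rq\bigl(\nu_i+\hf;\sigma,\pi_{(\nu_{i+1},\dots,\nu_n)}\bigr).
\]
By \eqref{eq:qclosed}, the normalization $c(b)=1$ is thus the completion of the Jacquet integral by its usual gamma factors, with a power of $2$ coming from our character. For the groups of \cite{IS26}, Theorem \ref{thm:main} reads as follows.

\begin{cor}\label{cor:split}
Let $E=\R$ or $\C$. Let $G$ be the split group $\SO_{2n}(E)$, with $\iota=0$, or $\Sp_{2n}(E)$, with $\iota=1$. Normalize the Whittaker functional by $c(b)=1$. For every $m\ge1$ and $\lambda_j=s+\mu_j$,
\begin{multline*}
 Z(\lambda;y)\doteq
 \frac{\prod_{j=1}^m\bigl(|2|_E^{\lambda_j/2}\,\GE(\lambda_j)^\iota\prod_{i=1}^n\GE(\lambda_j\pm\nu_i)\bigr)}
 {\prod_{1\le i\le j\le m}\GE(\lambda_i+\lambda_j)}\\
 \times\int_{\re\eta_i=C}\frac{\prod_{i=1}^kq(\eta_i)}{\prod_{i<j}\GE(\eta_i+\eta_j)}
 \,\tW_{-\eta}(y)\,d\varpi(\eta).
\end{multline*}
If $m<n$, then $k=n-m-1+\iota$ and
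\[
 q(\eta)=\frac{|2|_E^{\eta/2}\,\GE(\eta)^\iota\prod_i\GE(\eta\pm\nu_i)}
 {\GE(2\eta)\prod_j\GE(\eta+\lambda_j)\GE(\eta+1-\lambda_j)} .
\]
If $m\ge n$, then $k=m-n$ and
\[
 q(\eta)=\frac{|2|_E^{-\eta/2}\prod_j\GE(\eta\pm(\lambda_j-\hf))}
 {\GE(\eta+\hf)^\iota\prod_i\GE(\eta+\hf\pm\nu_i)} .
\]
\end{cor}

The Mellin-Barnes integral disappears precisely for $\SO_{2n}\times\GL_{n-1}$, $\SO_{2n}\times\GL_n$ and $\Sp_{2n}\times\GL_n$. For $m=n$ and $E=\R$, the substitution $a_i\to\sqrt2\,a_i$, $i\le r$, in the torus converts our characters into those of \cite{IS26} and removes the power of $2$. The resulting formulas are the two identities of that paper, up to the constant factor.

\begin{thebibliography}{GePS}
\bibitem[BDK]{BDK} N. Belousov, S. Derkachov and S. Khoroshkin, \emph{$BC$ Toda chain II: symmetries. Dual picture}, arXiv:2603.16387.
\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
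\bibitem[GePS]{GePS} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.
\bibitem[GLO]{GLO} A. Gerasimov, D. Lebedev and S. Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. 284 (2008).
\bibitem[Gi]{Gi} D. Ginzburg, \emph{$L$-functions for $\SO_n\times\GL_k$}, J. Reine Angew. Math. 405 (1990).
\bibitem[GPR]{GPR} D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997).
\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{$L$-functions for symplectic groups}, Bull. Soc. Math. France 126 (1998).
\bibitem[IoS]{IoS} N. Iorgov and V. Shadura, \emph{Wave functions of the Toda chain with boundary interaction}, Theoret. and Math. Phys. 142 (2005).
\bibitem[IM]{IM} T. Ishii and T. Miyazaki, \emph{Calculus of archimedean Rankin-Selberg integrals with recurrence relations}, Represent. Theory 26 (2022); arXiv:2006.04095.
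\bibitem[IS13]{IS13} T. Ishii and E. Stade, \emph{Archimedean zeta integrals on $\GL_n\times\GL_m$ and $\SO_{2n+1}\times\GL_m$}, Manuscripta Math. 141 (2013); arXiv:1102.2457.
\bibitem[IS26]{IS26} T. Ishii and E. Stade, \emph{Archimedean zeta integrals on $\SO_{2n}\times\GL_n$ and $\Sp_{2n}\times\GL_n$}, arXiv:2610.36489.
\bibitem[JZ]{JZ} D. Jiang and L. Zhang, \emph{A product of tensor product $L$-functions of quasi-split classical groups of Hermitian type}, Geom. Funct. Anal. 24 (2014).
\bibitem[Ka]{Ka} E. Kaplan, \emph{On the local theory of Rankin-Selberg convolutions for $\SO_{2l}\times\GL_n$}, arXiv:1506.05773.
\bibitem[Ko]{Ko} K. Kozlowski, \emph{Unitarity of the SoV transform for the Toda chain}, Comm. Math. Phys. 334 (2015).
\bibitem[MS]{MS} A. Murase and T. Sugano, \emph{Shintani function and its application to automorphic $L$-functions for classical groups I}, Math. Ann. 299 (1994).
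\bibitem[Ne]{Ne} Yu. Neretin, \emph{Matrix analogues of the beta function and Plancherel's formula for Berezin kernel representations}, Sb. Math. 191 (2000).
\bibitem[So]{So} D. Soudry, \emph{Rankin-Selberg convolutions for $\SO_{2l+1}\times\GL_n$: local theory}, Mem. Amer. Math. Soc. 105 (1993).
\bibitem[St90]{St90} E. Stade, \emph{On explicit integral formulas for $\GL(n,\R)$-Whittaker functions}, Duke Math. J. 60 (1990).
\bibitem[St95]{St95} E. Stade, \emph{Mellin transforms of Whittaker functions on $\GL(4,\R)$ and $\GL(4,\C)$}, Manuscripta Math. 87 (1995).
\bibitem[St01]{St01} E. Stade, \emph{Mellin transforms of $\GL(n,\R)$ Whittaker functions}, Amer. J. Math. 123 (2001).
\bibitem[St02]{St02} E. Stade, \emph{Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).
\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
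\bibitem[Zh]{Zh} G. Zhang, \emph{Berezin transform on line bundles over bounded symmetric domains}, J. Lie Theory 10 (2000).
\end{thebibliography}

\end{document}
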